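# Elliptic stable envelopes and non-abelian loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We categorify the elliptic stable envelopes of a Higgs branch $X$ with arbitrary reductive gauge group. Starting from the loop space of $X$, we construct coherent sheaves on the product of $X$ with the resolved Coulomb branch $X^!$, one for each power of $q$. Localizing their classes at the fixed points of $X^!$ gives the elliptic stable envelopes of $X$, up to normalization.

## 1. Introduction

Let $N$ be a representation of a connected reductive group $G$. Gauge theory attaches to this pair a Higgs branch $X$, which is a Hamiltonian reduction of $T^*N$, and a partially resolved Coulomb branch $X^!$ [BFN1, BFN2]. If $G$ is a torus, these are dual hypertoric varieties. If $(G,N)$ comes from a quiver, $X$ is a Nakajima variety.

Suppose a Hamiltonian torus $A$ acts on $X$ with isolated fixed points. Aganagic and Okounkov [AO] attach to each fixed point $p$ an elliptic cohomology class $\operatorname{Stab}(p)$. It depends on Kähler parameters $z$, which are equivariant parameters of $X^!$. They proposed that all these classes are restrictions of one class on $X\times X^!$, the duality interface. Okounkov predicted that the interface comes from a Fourier–Mukai kernel between loop spaces; see the introduction of [MSY].

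McBreen, Sheshmani and Yau [MSY] wrote the hypertoric interface as a Koszul class on a model of the loop space. They left open whether there is an analogue for non-abelian $G$. The non-abelian results of [RSVZ, BR] compare the two matrices of fixed point restrictions, and do not produce sheaves.

We construct such sheaves for every $(G,N)$. They are $\mathbb Z/2$-graded equivariant sheaves $\mathcal K^k$, $k\ge0$, on $X\times X^!$, where $\mathcal K^k$ has loop rotation weight $q^k$. Theorem 4.4 shows that they are coherent. Put

$$\xi=\frac{\sum_{k\geq 0}[\mathcal K^k]}{\prod_{j>0}\bigwedge^\bullet(q^j\hbar\,\mathfrak g+q^j\hbar^{-1}\mathfrak g)} .$$

The denominator accounts for the nonzero Fourier modes of the moment map.

Our main result, Theorem 7.2, applies when $X$ is smooth and both branches have isolated fixed points. For quiver and hypertoric varieties it says the following. *The localization of $\xi$ at any fixed point of $X^!$ is a scalar multiple of one elliptic stable envelope, and every stable envelope occurs with a nonzero scalar.* It includes the case $X=X^!=\operatorname{Hilb}^n(\mathbb C^2)$. The support condition and the quasi-periodicity of stable envelopes are both proved at the level of sheaves.

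In outline, bundles on $\mathbb P^1$ with a section map to the loop space of $N$ by Laurent expansion at infinity. We take the Dolbeault direct image along this map, with supports in the affine Grassmannian, and restrict it to constant loops. The homogeneous coordinate ring of $X^!$ acts on the result by Hecke modifications. The key step is that this module is finitely generated in each power of $q$.

Several ideas come from earlier work. Coulomb branch algebras act by Hecke modifications on topological and critical cohomology in [BDGHK, HKW, BT], and such modules give sheaves on resolved Coulomb branches in [GKO]. Dolbeault cohomology of the affine Grassmannian is studied in [FGT], and appears as a boundary chiral algebra in [CDG]. Quasimap counts are related to elliptic stable envelopes numerically in [AO, O2]. The uniqueness argument in Section 6 is that of [AO].

We do not prove the whole of Okounkov's prediction. We claim no equivalence of categories, and we do not compute the scalars in general. For the restrictions to $p\times X^!$ we prove only the expected support condition.

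## 2. Higgs and Coulomb branches

### 2.1 The Higgs branch

Let $A$ be a torus and $N$ a representation of $G\times A$. Let $T\subset G$ be a maximal torus, with Weyl group $W$. Put $V=N\oplus N^\vee$, where $\mathbb C^\times_\hbar$ scales $N^\vee$ with weight $\hbar$, and let $\mu$ be the moment map of $G$. A function $f$ has weight $\chi$ if $f(sv)=\chi(s)f(v)$. We write $\bigwedge^\bullet(\sum\chi_i)=\prod(1-\chi_i)$.

Fix a character $\eta$ such that $G$ acts freely on the semistable locus of $\mu^{-1}(0)$, and let $X$ be the quotient. It has the polarization $T^{1/2}=N^\vee-\hbar\mathfrak g$. Fix an invariant norm on cocharacters. The Hilbert–Mumford criterion gives $\delta>0$ such that

$$\langle\eta,e\rangle\ge\delta\|e\|\tag{1}$$

whenever $e$ is a cocharacter of $G$ and $\lim_{t\to0}t^ev$ exists for some semistable $v\in\mu^{-1}(0)$.

**We assume that $X^A$ is finite.** If $v$ represents $p\in X^A$, there is a unique homomorphism $\phi_p:A\times\mathbb C^\times_\hbar\to G$ whose graph fixes $v$. We choose $v$ so that $\phi_p$ takes values in $T$.

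Fix a generic cocharacter $\zeta$ of $A$. The union $X^+$ of the attracting cells $\operatorname{Attr}(p)$ is the zero set of the $G$-invariant functions of negative $\zeta$-weight. The *height* of $p$ is $h(p)=\langle\eta,\phi_p(\zeta)\rangle$. Since $\eta$ defines an ample bundle, any other cell meeting the closure of $\operatorname{Attr}(p)$ has smaller height.

### 2.2 The Coulomb branch

Put $\operatorname{Gr}=\operatorname{Gr}_G\times X_*(A)$. For $\nu=(d,\kappa)\in X_*(T\times A)$, the component containing $t^{-\nu}$ is said to have degree $(d,\kappa)\in\pi_1(G)\times X_*(A)$. Let

$$\mathcal R=\{(g,s)\in\operatorname{Gr}\times N[[t]] : s\in gN[[t]]\},\qquad \mathcal A=H_*^{G[[t]]}(\mathcal R)=\bigoplus_\kappa\mathcal A_\kappa .$$

By [BFN1], $\mathcal A$ is a finitely generated commutative algebra. The homology of the part of $\mathcal R$ over a Schubert variety is even, of pure Tate type, and injects into $\mathcal A$. Following [BFN2], put

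$$X^!=\operatorname{Proj}\bigoplus_{n\ge0}\mathcal A_{n\zeta}.$$

Let $|\lambda|$ be the dimension of the $G[[t]]$-orbit of $t^{-\lambda}$. Let $r_\lambda\in\mathcal A$ be the fundamental class of the closure of the part of $\mathcal R$ over that orbit.

The stack $\mathcal H=\mathcal R/G[[t]]$ is the groupoid of Hecke modifications over $\mathcal Y=N[[t]]/G[[t]]$. Over a Schubert variety, $\mathcal H\to\mathcal Y$ is pulled back from a projective morphism to a smooth stack of jets. Elements of $\mathcal A$ are therefore bivariant classes [FM] for this map. Convolution is the bivariant product followed by pushforward along composition in $\mathcal H$. By purity, rational classes lift uniquely to morphisms of complexes of mixed Hodge modules, in the formalism of [Tu].

Let $Z=X^*(G)\otimes\mathbb C^\times$ be the Kähler torus. Then $Z\times\mathbb C^\times_\hbar$ acts on $X^!$: a class of degree $(d,\kappa)$ and bivariant degree $2j$ has weight $z^d\hbar^{-j}$. We call $\langle\eta,d\rangle$ its $\eta$-degree. **We assume that the cocharacter $\eta$ of $Z$ has finitely many fixed points on $X^!$.**

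An $X_*(A)$-graded module $M$ gives sheaves $\widetilde M(\kappa)$ on $X^!$, associated with $\bigoplus_nM_{\kappa+n\zeta}$. Let $y\in X^!$ be a fixed point. As $\zeta$ is generic, the degrees $\kappa$ of the homogeneous elements not vanishing at $y$ generate a subgroup of finite index in $X_*(A)$. Their weights define a homomorphism $\gamma_y$ from this subgroup to the characters of $Z\times\mathbb C^\times_\hbar$. Multiplication by these elements gives

$$\widetilde M(\kappa)\cong\gamma_y(\kappa)\otimes\widetilde M\quad\text{near }y.\tag{2}$$

The height $h(y)$ is $1/n$ times the $\eta$-degree of $\gamma_y(n\zeta)$.

Let $\Bbbk=\mathbb C(z,\hbar)$. By the localization theorem [Th], the class of an equivariant coherent sheaf $\mathcal F$ on $X\times X^!$ is, over $\Bbbk$, a sum of classes $[\mathcal F]_y$ on the subvarieties $X\times y$. At a smooth point $y$, this is the derived restriction divided by the Euler class of $T_yX^!$.

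### 2.3 Fixed loci in the loop space

The torus $\widehat T=T\times A\times\mathbb C^\times_q$ acts on $V[t^{\pm1}]$, with $t^j$ of weight $q^j$. A *rotation* is a rational cocharacter $\rho=(\nu,1)$ of $\widehat T$. The *energy* of a weight is its pairing with $\rho$.

Let $E_\rho=N_\rho\oplus N_\rho^\vee$ be the space of loops of energy zero. Let $G_\rho\subset G[t^{\pm1}]$ be the connected group whose Lie algebra $\mathfrak g_\rho$ is the energy zero part of $\mathfrak g[t^{\pm1}]$. Evaluation at $t=1$ identifies them with the fixed space and the connected centralizer of $\exp(2\pi i\nu)$.

Let $X_\rho$ be the Hamiltonian reduction by $G_\rho$ of the set of loops in $E_\rho$ that are semistable at $t=1$. If $\nu=(d,\kappa)$, it is a finite étale cover of a union of components of $X^{\exp(2\pi i\kappa)}$. For $\rho_0=(0,1)$ we recover $X$. The other rotations are needed to test a class at torsion points of the elliptic curve.

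For a character $\chi$, put

$$\theta_\rho(\chi)=\prod_{\langle q^j\chi,\rho\rangle\ge0}(1-q^j\chi)\prod_{\langle q^j\chi,\rho\rangle<0}(1-q^{-j}\chi^{-1}),$$

and extend multiplicatively to virtual representations. Write $\theta=\theta_{\rho_0}$. The ratio $\theta_\rho/\theta$ is a signed monomial.

## 3. Dolbeault cohomology with supports

Fix $\rho$. Let $B=N_\rho\oplus B'$ be a finite-dimensional representation of $\widehat T$, with no weight of energy zero in $B'$. Let $Y$ be smooth, with a map $\operatorname{ev}=(\operatorname{ev}_0,\operatorname{ev}'):Y\to B$. Writing $u$ for the coordinate on $N_\rho^\vee$, consider the complex

$$\Big(\Omega_Y^\bullet\otimes\textstyle\bigwedge^\bullet B'^*\otimes\mathbb C[N^\vee_\rho],\quad d\langle u,\operatorname{ev}_0\rangle\wedge\;+\;\iota_{\operatorname{ev}'}\Big).\tag{3}$$

It describes the direct image of the zero section of $T^*Y$ in $T^*B$, restricted to $E_\rho$.

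**Definition.** For locally closed $C\subset Y$, let $H_C(Y)$ be the hypercohomology of (3) with supports in $C$. It is a $\mathbb Z/2$-graded $\mathbb C[E_\rho]$-module.

We normalize weights as follows. Give $\Omega^i_Y$ the extra weight $\hbar^{\dim Y-i}$. Then divide by $\hbar$ for each weight of $B$ of positive energy, and by $-\chi$ for each other weight $\chi$ of $B$. The sign denotes a change of parity. With this convention, $Y=C=B$ has as its class the product of the factors of $\theta_\rho(N^\vee)$ belonging to the weights of $B$.

**Lemma 3.1.** *The modules $H_C(Y)$ extend to all quasi-projective $Y$ over $B$, with $C$ closed in $Y$ and proper over $B$. They carry:*

1. *a pushforward $H_C(Y)\to H_{C'}(Y')$ for each map $\psi:Y\to Y'$ over $B$ with $\psi(C)\subset C'$;*
2. *a Gysin map $H_C(Y)\to H_{\pi^{-1}C}(Y')$ for each projective $\pi:Y'\to Y$ and each morphism $a:\pi_*\mathbb Q_{Y'}\to\mathbb Q_Y(j)[2j]$ of complexes of Hodge modules.*

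*These maps obey the bivariant rules of composition, base change and commutativity. They are defined in the derived category of $\mathbb C[E_\rho]$-modules and respect the long exact sequences of supports. For smooth varieties, the pushforward is the trace, and the Gysin map of the orientation class is pullback of forms.*

**Proof.** Embed $Y$ in a smooth variety $Y_1$ to which $\operatorname{ev}$ extends. A complex $M$ of Hodge modules on $Y$ gives a coherent complex $\operatorname{gr}^FM$ on $T^*Y_1$. Pull it back along $Y_1\times B^*\to T^*Y_1$ and take sections supported over $C$. This gives a complex on $T^*B$, which we restrict to $E_\rho$.

By Saito's direct image theorem and Laumon's formula for the associated graded of a direct image [Sa, PS], this functor commutes with projective pushforward over $B$. In particular, it is independent of $Y_1$. Apply it to the dualizing complex $\mathbb D_Y$. For smooth $Y$, the Koszul resolution of the zero section gives (3).

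The Gysin map is induced by the Verdier dual of $a$. For the pushforward, factor $\psi$ as an open embedding followed by a projective map $\bar\psi$. Since $C$ is proper over $B$, it remains closed, and we use excision and the trace $\bar\psi_*\mathbb D\to\mathbb D$. The bivariant rules are identities between morphisms of complexes of Hodge modules, so our functor preserves them. ∎

Now let $Y$ be smooth and $\operatorname{ev}$ equivariant. Let $F$ be a component of $Y^\rho$ that is proper over $N_\rho$, and let $F^+$ be its attracting cell.

**Lemma 3.2.**

1. *The complex computing $H_{F^+}(Y)$ has nonnegative energy. In each energy it has a finite filtration with pieces*
$$R\Gamma\big(F,\ (\Omega_F^\bullet\otimes\mathbb C[N_\rho^\vee],\,d\langle u,\operatorname{ev}_0\rangle)\otimes\mathcal V\big),$$
*where $\mathcal V$ is a vector bundle. In energy zero there is one piece, with $\mathcal V$ of rank one.*
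2. *Let $\psi:Y\to Y'$ be an equivariant map of smooth varieties over $B$, inducing an isomorphism $F\cong F'$. Let $k\geq0$. If $d\psi|_F$ is bijective in energies $\le k$, then pullback $H_{F'^+}(Y')\to H_{F^+}(Y)$ is bijective in energies $\le k$. If $d\psi|_F$ is bijective in energies $\ge-k$, then the trace is bijective in energies $\le k$.*

**Proof.** Let $\mathcal N_\pm$ be the attracting and repelling normal bundles of $F$. Filter by order of pole along $F^+$, then by order of vanishing along $F$, as in [Te]. The associated graded is the restriction of (3) to $F$, tensored with $\operatorname{Sym}\mathcal N_+^*\otimes\operatorname{Sym}\mathcal N_-\otimes\det\mathcal N_-$.

Along $F$, the map $\operatorname{ev}'$ vanishes and $d\langle u,\operatorname{ev}_0\rangle$ has no normal component. So $\mathcal V$ is built from symmetric and exterior powers of $\mathcal N_+^*$ and $\mathcal N_-$, and from the normalized $\bigwedge^\bullet B'^*$. All generators have positive energy. This proves (1).

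For (2), filter by the degree in $\bigwedge^\bullet B'^*$ and by powers of $u$. This filtration is finite in each $\hbar$-weight, and reduces us to $\Omega^\bullet$ with zero differential. The claim is then local on $F$, and in each energy it depends only on the formal neighbourhood of $F$.

Choose homogeneous formal coordinates. Then $Y$ and $Y'$ become products $Y_0\times D$ and $Y_0\times D'$, with $\psi$ a map over $Y_0$. Here $D,D'$ are vector spaces with energies $>k$ in the first case and $<-k$ in the second. It suffices to treat the projections to $Y_0$. By the Künneth formula, these contribute the factor $\Omega^\bullet(D)$, respectively its local cohomology at $0$. In energies $\le k$ either factor is $\mathbb C$. ∎

## 4. The sheaves $\mathcal K$

### 4.1 Finite-dimensional models

The thick Grassmannian $\mathbf{Gr}=G((t^{-1}))/G[t]\times X_*(A)$ parametrizes bundles on $\mathbb P^1$ trivialized near infinity. It contains $\operatorname{Gr}$. At a point $g$, the sections of the associated bundle over $\mathbb A^1$ form the subspace $gN[t]\subset N((t^{-1}))$.

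A *cutoff* consists of $\widehat T$-stable lattices $\Lambda'\subset\Lambda\subset N((t^{-1}))$ and a $\widehat T$-stable closed subgroup $\Gamma$ of finite codimension in the first congruence subgroup of $G[[t^{-1}]]$. We require $\Gamma$ to act trivially on $B=\Lambda/\Lambda'$. A cutoff becomes larger as $\Lambda$ grows and $\Lambda',\Gamma$ shrink. The cutoffs defined by bounds on energy are cofinal and $G_\rho$-stable.

Let $C\subset\operatorname{Gr}$ be projective and $\widehat T$-stable. For a large cutoff, $C$ embeds in a smooth quasi-projective open subset $U\subset\Gamma\backslash\mathbf{Gr}$. We choose $U$ so that the spaces $gN[t]\cap\Lambda$ form a vector subbundle

$$Q\subset U\times B.$$

Let $\operatorname{ev}:Q\to B$ be the projection. We write $H_C(Q)$ for the module with supports in $Q|_C$.

These modules form an inverse system over cutoffs, with the following transition maps.

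- For a change of $\Gamma$, use the pushforward.
- For a change of $\Lambda$, pull back to the smaller $Q$, and project the new exterior factor onto its lowest power.
- For a change of $\Lambda'$, project the new exterior factor onto its top power.

Our normalization makes these maps preserve weights.

**Definition.** Let $\displaystyle\mathcal M_\rho=\varinjlim_C\ \varprojlim_{\text{cutoffs}}H_C(Q)$, where the inverse limit is taken in each $\widehat T$-weight. Let $\mathcal M^k_\rho$ be its part of energy $k$.

The attracting cells of $\rho$ in $\operatorname{Gr}$ are the orbits $C_\nu$ of the points $t^{-\nu}$ under a parahoric subgroup with Levi factor $G_\rho$. Closed finite unions of cells are cofinal among the $C$.

Let $F_\nu\subset Q$ be the fixed component through $(t^{-\nu},0)$. It is the vector bundle over the flag variety $G_\rho t^{-\nu}$ with fibres $gN[t]\cap N_\rho$. The tangent weights of $Q$ at this point are

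$$q^j\alpha\quad(j<-\langle\alpha,\nu\rangle),\qquad q^jw\quad(j\ge-\langle w,\nu\rangle),\tag{4}$$

truncated by the cutoff. Here $\alpha$ and $w$ run over the weights of $\mathfrak g$ and $N$.

The complex (3) is exact off $\operatorname{ev}^{-1}(N_\rho)$, and the part of this set over $C_\nu$ lies in $F_\nu^+$. Hence the contribution of $C_\nu$ to the filtration by supports is

$$H_\nu:=H_{F_\nu^+}(Q).$$

**Lemma 4.1.** *In each energy, $H_\nu$ is finitely generated over $\mathbb C[E_\rho]$ and is independent of the cutoff once the cutoff is large. The same holds for $H_C(Q)$ if $C$ is a finite union of cells. The support of $H_\nu$ lies in $G_\rho\cdot t^{-\nu}(N[t]\oplus tN^\vee[t])$.*

**Proof.** Finite generation follows from Lemma 3.2(1). Changing a large $\Gamma$ changes only tangent weights of very negative energy. Changing a large $\Lambda$ changes only tangent weights of very positive energy. The discarded exterior powers have very positive normalized energy. So Lemma 3.2(2) gives independence of the cutoff. Unions of cells follow by the five lemma.

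The complexes in Lemma 3.2(1) are exact unless $u$ annihilates the fibre of $F_\nu$. The annihilator of $gN[t]$ is $g\,tN^\vee[t]$, which gives the support. ∎

### 4.2 The action of the Coulomb branch

**Proposition 4.2.** *$\mathcal M_\rho$ is a module over $\mathbb C[E_\rho]\otimes\mathcal A$, graded by degree and $\hbar$-weight. The action of $\mathcal A$ commutes with $G_\rho$ and $\widehat T$. The moment map of $G_\rho$ acts by zero.*

**Proof.** Restriction to the disc at $t=0$ gives a map $Q\to\mathcal Y$. For a large cutoff, it is smooth on any prescribed level of jets. Put $\mathcal H_Q=Q\times_{\mathcal Y}\mathcal H$, with the modification bounded by a Schubert variety. After shrinking the source around $C$, there are two maps

$$Q\xleftarrow{\ \pi\ }\mathcal H_Q\xrightarrow{\ \pi'\ }Q .$$

The first is projective, and the second modifies the bundle at $0$. Both are maps over $B$, since nothing changes near infinity.

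Let $r\in\mathcal A$ act by the Gysin map of its base change to $Q$, followed by $\pi'_*$. By base change, the composite of two such operators is computed on $Q\times_{\mathcal Y}\mathcal H\times_{\mathcal Y}\mathcal H$ by the bivariant product. Both maps from this space to $Q$ factor through composition in $\mathcal H$. So the composite is the action of the convolution product.

A change of $\Gamma$ gives a Cartesian square with $\pi$ and commutes with $\pi'$. A change of $\Lambda$ is the Gysin map of a linear embedding of the spaces $B$. The remaining transition maps affect only the coefficients on $B$. By Lemma 3.1, all of them commute with the action. The construction is natural under $G_\rho$ and $\widehat T$, which preserve the classes $r$.

Finally, for $b\in\mathfrak g_\rho$, contraction with the vector field of $b$ on $Q$ is a null-homotopy of multiplication by $\langle u,b\cdot\operatorname{ev}_0\rangle$ on (3). ∎

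### 4.3 Coherence

The class $r_\lambda$ raises the dimension of supports in $\operatorname{Gr}$ by at most $|\lambda|$. It therefore acts, with degree $|\lambda|$, on

$$\operatorname{gr}=\bigoplus_m\operatorname{gr}_m,\qquad\operatorname{gr}_m=\bigoplus_{\dim C_\nu=m}H_\nu ,$$

where the last sum is over cells. Call $\nu$ *$R$-deep along $\lambda$* if, for each weight $\chi$ of $\mathfrak g\oplus N$ with $\langle\chi,\lambda\rangle\ne0$, the number $\langle\chi,\nu\rangle$ has the same sign as $\langle\chi,\lambda\rangle$ and absolute value at least $R$.

**Lemma 4.3.** *Given $\rho$ and $k$, there is an $R$ with the following property. If $\nu$ is $R$-deep along $\lambda$, then $r_\lambda$ maps $H_\nu\subset\operatorname{gr}$ isomorphically onto $H_{\nu+\lambda}$ in energies $\le k$.*

**Proof.** Let $Y\subset\mathcal H_Q$ be the smooth locus of modifications of type exactly $\lambda$. Consider its fixed point $(t^{-\nu},t^{-\nu-\lambda},0)$. The tangent weights there are given by (4), with each bound replaced by the maximum of the bounds for $\nu$ and $\nu+\lambda$.

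The kernel and cokernel of $d\pi$ thus have weights $q^j\chi$ with

$$-\langle\chi,\nu\rangle\le j<-\langle\chi,\nu+\lambda\rangle ,$$

so that $j\ge R$. Those of $d\pi'$ have $-\langle\chi,\nu+\lambda\rangle\le j<-\langle\chi,\nu\rangle$, so that $j<-R$. For large $R$, it follows that $d\pi$ is bijective in energies $\le k$, and $d\pi'$ in energies $\ge-k$. Counting the weights of $\mathfrak g$ also gives $\dim C_{\nu+\lambda}=\dim C_\nu+|\lambda|$.

Let $F\subset Y$ be the fixed component through our point. It is a homogeneous vector bundle over a flag variety of $G_\rho$. Hence it maps isomorphically to both $F_\nu$ and $F_{\nu+\lambda}$. By $G_\rho$-equivariance and scaling of the fibres, the statements about $d\pi$ and $d\pi'$ hold along all of $F$.

The modifications of points of $\overline{C_\nu}$ of type at most $\lambda$ form an irreducible variety of dimension $\dim C_{\nu+\lambda}$. Its image in $\operatorname{Gr}$ is therefore $\overline{C_{\nu+\lambda}}$. Every parahoric orbit above $C_{\nu+\lambda}$ has full dimension, so there is only one, that of $(t^{-\nu},t^{-\nu-\lambda})$.

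After discarding cells of lower dimension, the action of $r_\lambda$ is consequently

$$H_{F_\nu^+}(Q)\xrightarrow{\ \pi^*\ }H_{F^+}(Y)\xrightarrow{\ \pi'_*\ }H_{F_{\nu+\lambda}^+}(Q).$$

Both maps are bijective in energies $\le k$, by Lemma 3.2(2). ∎

**Theorem 4.4.** *For every $(G,N)$, every rotation $\rho$ and every $k$, the module $\mathcal M^k_\rho$ is finitely generated over $\mathbb C[E_\rho]\otimes\mathcal A$.*

No assumption on stability or fixed points is needed here.

**Proof.** Work in energy $k$. The weights of $\mathfrak g\oplus N$ cut $X_*(T\times A)_{\mathbb R}$ into finitely many closed cones. Choose generators $\lambda_1,\dots,\lambda_s$ for their monoids of lattice points.

Write $\nu=\sum n_i\lambda_i$, with $n_i\ge0$, using generators of a single cone. For all but finitely many $\nu$, some $n_i$ exceeds $R$. Then $\nu-\lambda_i$ is $R$-deep along $\lambda_i$. By Lemmas 4.1 and 4.3 and induction on $\sum n_i$, the module $\operatorname{gr}$ is finitely generated over the polynomial ring $\mathbb C[E_\rho][r_{\lambda_1},\dots,r_{\lambda_s}]$.

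Let $M_m$ be the limit defining $\mathcal M^k_\rho$, taken over unions of cells of dimension at most $m$. The sequences $M_{m-1}\to M_m\to\operatorname{gr}_m$ are exact. The images of the maps $M_m\to\operatorname{gr}_m$ form a submodule of $\operatorname{gr}$, which is finitely generated because the ring is Noetherian. Lift its homogeneous generators. By induction on $m$, the lifts generate a submodule containing the image of every $M_m$. ∎

**Definition.** Let $\mathcal K^k_\rho$ be the coherent sheaf on $X_\rho\times X^!$ obtained from $\widetilde{\mathcal M^k_\rho}$ by restriction to the stable locus and descent. Put

$$\xi_\rho=\frac{\bigwedge^\bullet(\hbar\mathfrak g_\rho)}{\theta_\rho(\hbar\mathfrak g)}\sum_k[\mathcal K^k_\rho].$$

The prefactor is a unit in the completion by energy. For $\rho=\rho_0$ we drop the subscript, and obtain the sheaves $\mathcal K^k$ and the class $\xi$ of the introduction.

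## 5. Symmetries and supports

### 5.1 Changing the rotation

**Proposition 5.1.**

1. *Each $\mathcal K^k_\rho$ is supported over $X^+\times X^!$.*
2. *For $\nu\in X_*(T\times A)$, translation by $t^{-\nu}$ gives an $\mathcal A$-linear isomorphism $\mathcal M_\rho\cong\mathcal M_{\rho+\nu}$. It raises degrees by $\nu$, and covers the automorphism $(x,q)\mapsto(xq^\nu,q)$ of $\widehat T$.*
3. *If $E_{\rho'}\subset E_\rho$, there is an $\mathcal A$-linear spectral sequence*
$$\operatorname{Tor}^{\mathbb C[E_\rho]}_*(\mathcal M_\rho,\mathbb C[E_{\rho'}])\Rightarrow\frac{\theta_\rho(N^\vee)}{\theta_{\rho'}(N^\vee)}\otimes\mathcal M_{\rho'} .$$

**Proof.** (1) Let $f$ be a $G$-invariant function of $\zeta$-weight $-m<0$. Let $\ell$ be a loop in the support of $H_{(d,n\zeta)}$. By Lemma 4.1, $f(\ell(t))\in t^{nm}\mathbb C[t]$. The degree of $f(\ell(t))$ is bounded on the finite-dimensional space $E_\rho$. So $f(\ell(t))=0$ for large $n$.

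(2) Translation permutes the subvarieties $C$ and the large cutoffs, and it commutes with the map to $\mathcal Y$. It carries energy for $\rho$ to energy for $\rho+\nu$, so it preserves the normalization.

(3) The complex (3) for $\rho'$ is the derived restriction of that for $\rho$, compatibly with the maps of Lemma 3.1. The two normalizations differ by the stated monomial. Take $C$ to be a union of $\rho$-cells and fix the $\rho$-energy. The spectral sequence is then independent of a large cutoff, by Lemma 4.1. Pass to the limit over $C$. ∎

### 5.2 Restriction to a fixed point

Take $\rho=\rho_0$, so that the cells are the $G[[t]]$-orbits. Let $v$ represent $p\in X^A$, and let $\epsilon$ be the tautological cocharacter of $\mathbb C^\times_\hbar$. Put

$$\lambda_p=(\phi_p(\zeta),\zeta),\qquad\nu_n=n\lambda_p-(\phi_p(\epsilon),0).$$

The cocharacter $\nu_n-\epsilon$ fixes $v$.

**Lemma 5.2.** *Let $\nu=(d,n\zeta)$. If $H_\nu$ has nonzero stalk at $v$, then $\nu$ is $W$-conjugate to $\nu_n+e$, for some $e\in X_*(T)$ satisfying (1). Near $p$, the energy zero part of $H_{\nu_n}$ is a line bundle on a smooth subvariety of $X$ containing $p$.*

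**Proof.** Let $P$ be the parabolic subgroup of $d$. Let $V_\nu\subset V$ be the sum of the nonnegative weight spaces of $\nu-\epsilon$. By Lemma 4.1, $H_\nu$ is supported on the image of $G\times_PV_\nu\to V$.

The fibre over $v$ is closed in $G/P$ and stable under the torus $\operatorname{im}\phi_p$. If nonempty, it has a fixed point $gP$. We may choose $g$ so that $gdg^{-1}$ commutes with this torus. Then $e=gdg^{-1}-\phi_p(n\zeta-\epsilon)$ is a cocharacter for which $\lim_{t\to0}t^ev$ exists. Conjugating $e$ into $T$ within the centralizer of the torus proves the first claim.

If $\nu=\nu_n$, then $\langle\eta,e\rangle=0$, so $e=0$. The fibre is thus projective with a single torus fixed point, and hence is a point.

In energy zero, $H_\nu$ is the direct image of the Koszul complex of $d\langle u,\operatorname{ev}_0\rangle$ on $F_\nu\times N^\vee$. Its zero scheme is $G\times_P(V_\nu\cap\mu^{-1}(0))$. At $v$, the action map $\mathfrak g\to V$ is injective and $d\mu$ is surjective. Both respect the grading by $\nu-\epsilon$. So at $(1,v)$ the zero scheme is smooth of the expected dimension, and is immersed in $V$. This proves the second claim. ∎

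**Proposition 5.3.**

1. *Each $\mathcal K^k$ is supported on $\bigcup_{h(p)\le h(y)}\operatorname{Attr}_\zeta(p)\times\operatorname{Attr}_\eta(y)$.*
2. *Suppose that $(p,y)$ and $(p',y)$ lie in $\bigcup_k\operatorname{supp}\mathcal K^k$, and that $h(p)=h(p')=h(y)$. Then $\lambda_p$ and $\lambda_{p'}$ are conjugate.*
3. *For each $p$ there is a $y$ with $h(y)=h(p)$ and $[\mathcal K^0]_y|_p\ne0$.*

**Proof.** Let $M=\bigoplus_{n\ge0}M_n$ be the stalk at $v$ of the part of $\mathcal M^k$ with $\kappa=n\zeta$. Define the *excess* of a homogeneous element of $M_n$ to be its $\eta$-degree minus $\langle\eta,\nu_n\rangle$. For an element of $\mathcal A_{m\zeta}$, subtract $mh(p)$ instead. Excess is additive. By Lemma 5.2 it is nonnegative on $M$. In a given excess, only cells $\nu_n+e$ contribute, with $e$ in a finite set independent of $n$.

(1) The support is closed, is invariant under $A\times Z$, and lies over $X^+$. So it suffices to consider its points $(p,y')$. Elements of $\mathcal A_{m\zeta}$ of negative excess are locally nilpotent on $M$, and hence vanish at $y'$. Taking $m=0$ shows that $y'$ is attracted to a fixed point $y$. Then $(p,y)$ also lies in the support, and taking $m>0$ gives $h(y)\ge h(p)$.

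(2) Fix an excess. For large $n$, the relevant $\nu_n+e$ are arbitrarily deep along $\lambda_p$. Two of them are conjugate exactly when they are conjugate under the stabilizer of $\lambda_p$ in $W$. So adding $\lambda_p$ matches their cells with those for $n+1$. By Lemma 4.3 and the five lemma, $r_{\lambda_p}:M_n\to M_{n+1}$ is bijective in this excess for large $n$.

Since $h(y)=h(p)$, some homogeneous $r\in\mathcal A_{m\zeta}$, with $m>0$ and excess zero, does not vanish at $y$. Then $r_{\lambda_p}$ acts surjectively on the finitely generated module $M[r^{-1}]$. Nakayama's lemma gives $r_{\lambda_p}(y)\ne0$. Likewise $r_{\lambda_{p'}}(y)\ne0$.

Therefore some homogeneous element of $M$ survives multiplication by every power $r^j_{\lambda_{p'}}$. Write $+$ for the dominant conjugate. These multiples are supported on the Schubert varieties of $\beta+j\lambda_{p'}^+$, for a fixed dominant $\beta$. They have constant excess, so Lemma 5.2 gives

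$$(j\lambda_p+O(1))^+\le\beta+j\lambda_{p'}^+ .$$

Dividing by $j$ and letting $j\to\infty$ yields $\lambda_p^+\le\lambda_{p'}^+$ in the rational dominance order. By symmetry they are equal.

(3) Let $\mathcal F$ be the derived restriction of $\mathcal K^0$ to $p\times X^!$. It comes from a finitely generated graded module whose $\eta$-weight spaces, for each $n$, are finite-dimensional and bounded below. The same holds for the homogeneous coordinate ring of its support. So Euler characteristics are defined as series in increasing $\eta$-degree, and localization gives

$$\chi(X^!,\mathcal F(n\zeta))=\sum_y\gamma_y(n\zeta)\,[\mathcal K^0]_y|_p$$

for sufficiently divisible $n$.

For large $n$, the left side is the character of the derived fibre of $M_n$ at $p$. By Lemma 5.2, its part of excess zero is a monomial times the Euler class of a normal space at $p$. This is nonzero because $p$ is isolated. Its $\eta$-degree is $nh(p)+O(1)$. Terms with $h(y)>h(p)$ cannot contribute to it for large $n$, and terms with $h(y)<h(p)$ vanish by (1). ∎

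## 6. Elliptic stable envelopes over the Tate curve

We describe elliptic classes through the K-theory of the spaces $X_\rho$, as is usual in Tate K-theory; compare [Hu].

Regard $A$ as a rigid analytic torus over $\Bbbk((q))$. If $\rho$ has $A$-component $\kappa$, the completion of $\Bbbk[A][q^{\pm1}]$ by energy is the ring of functions on the affinoid $A_\rho=\{|a|=|q^\kappa|\}$. Every point of $A$ lies in one of these affinoids. Let $\widehat K(X_\rho)$ be the completion by energy of the $A\times\mathbb C^\times_q\times\mathbb C^\times_\hbar$-equivariant K-theory, with scalars extended to $\Bbbk$.

Each $A$-fixed point of $X_\rho$ is represented by a loop $\ell=t^{-d}v$, where $d\in X_*(T)$ and $v$ represents some $p\in X^A$. This follows by conjugating its stabilizer into $\widehat T\times\mathbb C^\times_\hbar$. In $\theta_\rho(T_p^{1/2})$ we omit the weights that are trivial on $A$.

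**Definition.** Let $\gamma$ be a homomorphism from a finite index subgroup of $X_*(A)$ to the characters of $Z\times\mathbb C^\times_\hbar$. An *attracting elliptic class with multiplier $\gamma$* is a collection of meromorphic functions $\sigma_p$ on $A$, for $p\in X^A$, with two properties.

- **(E1)** $\sigma_p(q^\kappa a)=z^{\phi_p(\kappa)}\gamma(\kappa)^{-1}\sigma_p(a)$.
- **(E2)** For each $\rho$ there is a class $f_\rho\in\widehat K(X_\rho)$, supported over $X^+$, whose restriction to each fixed loop $t^{-d}v$ over $p$ is $z^d\,\theta_\rho(T^{1/2}_p)\,\sigma_p$.

We call $f_{\rho_0}$ the uniformization of the class.

By [AO, O1], each $p$ has an elliptic stable envelope $\operatorname{Stab}(p)$ for the chamber of $\zeta$ and the polarization $T^{1/2}$. It is a section of $\Theta(T^{1/2})$, twisted by the Kähler line bundle and a line bundle from the base. It is supported on $X^+$ and vanishes at all other fixed points of height at least $h(p)$. At $p$ it is the elliptic Euler class of the repelling tangent space.

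On the Tate curve, $\operatorname{Stab}(p)$ is an attracting elliptic class with

$$\sigma_p=\prod_{\chi\in T^{1/2}_{p,>0}}\frac{\theta(\hbar^{-1}\chi)}{\theta(\chi)},\qquad\gamma_p(\kappa)=z^{\phi_p(\kappa)}\,\hbar^{-\langle\det T^{1/2}_{p,>0},\,\kappa\rangle}.\tag{5}$$

Here the subscript $>0$ denotes the attracting part. Indeed, (E1) records the factors of automorphy. Condition (E2) asks that a tuple of functions on $A_\rho$ lie in a given submodule, so it can be tested on completed stalks. There the Chern character identifies both the elliptic cohomology of $X$ and the K-theory of $X^{\exp(2\pi i\kappa)}$ with the cohomology of the same fixed locus, compatibly with supports. The factor $z^d\theta_\rho$ expresses the trivialization of the line bundle over $A_\rho$.

**Lemma 6.1.** *An attracting elliptic class with multiplier $\gamma$ is a $\Bbbk((q))$-linear combination of those $\operatorname{Stab}(p)$ for which $\gamma_p$ agrees with $\gamma$.*

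**Proof.** Choose $p$ of maximal height with $\sigma_p\ne0$. Let $\sigma_p^\circ$ denote the function in (5).

The preimage of $X^+$ in $X_\rho$ is paved by attracting cells, ordered by height. Restriction from a cell to its fixed point multiplies by the Euler class of the repelling space, which is not a zero divisor. By descending induction, $f_\rho$ comes from the cells of height at most $h(p)$. Its restriction to a fixed point over $p$ is therefore divisible by the repelling Euler class in $X_\rho$.

On $A_\rho$, this Euler class equals $\theta_\rho(T_p^{1/2})\sigma^\circ_p$ up to a unit. The rotations $(\phi_p(\kappa),\kappa,1)$ all fix $v$, and their affinoids contain every point of $A$. Hence $\sigma_p/\sigma_p^\circ$ is an analytic function $\sum c_\chi a^\chi$.

By (E1), $c_\chi\ne0$ forces $q^{\langle\chi,\kappa\rangle}=\gamma_p(\kappa)/\gamma(\kappa)$. The right side is a monomial in $z$ and $\hbar$. So $\chi=0$ and $\gamma_p=\gamma$. Subtract $c_0\operatorname{Stab}(p)$ and repeat. ∎

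## 7. The sheaves $\mathcal K$ and the duality interface

**Proposition 7.1.** *For each fixed point $y\in X^!$, the localizations $f_\rho=(\xi_\rho)_y$ define an attracting elliptic class with multiplier $\gamma_y$.*

**Proof.** The support condition is Proposition 5.1(1).

Let $\ell$ be a fixed loop over $p$, with stabilizer $S\cong A\times\mathbb C^\times_q$ in $\widehat T$. The rotations fixing $\ell$ are those lying in $S$. Choose a generic one, $\rho'$, so that $E_{\rho'}$ and $\mathfrak g_{\rho'}$ are the $S$-fixed subspaces. Let $\rho$ be any other.

Near $\ell$, the zero level of the moment map in $E_\rho$ is smooth. It meets $E_{\rho'}$ in the corresponding zero level, with excess conormal bundle $\hbar\mathfrak g_\rho-\hbar\mathfrak g_{\rho'}$. Write $[\mathcal K_\rho]=\sum_k[\mathcal K^k_\rho]$. Proposition 5.1(3) and the excess intersection formula give

$$[\mathcal K_{\rho'}]_y\big|_\ell=\frac{\theta_{\rho'}(N^\vee)}{\theta_\rho(N^\vee)}\ {\textstyle\bigwedge^\bullet}(\hbar\mathfrak g_\rho-\hbar\mathfrak g_{\rho'})\ [\mathcal K_\rho]_y\big|_\ell .$$

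The left side is thus a series that converges on every $A_\rho$. Rearranging, we find that the quotients $f_\rho|_\ell/\theta_\rho(T_p^{1/2})$ are the expansions of a single meromorphic function $\sigma_\ell$. Put $\sigma_p=\sigma_v$.

We now apply Proposition 5.1(2) twice. Translation by $t^{-d}$ carries $v$ to $t^{-d}v$ and raises degrees by $d$. Hence $\sigma_{t^{-d}v}=z^d\sigma_p$, which is (E2).

Translation by $t^{-(\phi_p(\kappa),\kappa)}$ fixes $v$ and sends $a$ to $q^\kappa a$. It identifies $z^{\phi_p(\kappa)}\mathcal K$ with $\mathcal K(\kappa)$ at $v$. By (2), this gives $\gamma_y(\kappa)\sigma_p(q^\kappa a)=z^{\phi_p(\kappa)}\sigma_p(a)$, which is (E1). ∎

We can now state the main result. We write $\operatorname{Stab}(p)$ also for its uniformization.

**Theorem 7.2.** *Let $X$ be a smooth Higgs branch as in Section 2.1, and assume that $X^A$ and $(X^!)^\eta$ are finite. For each fixed point $y\in X^!$,*

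$$\xi_y=\sum_pc_{y,p}\operatorname{Stab}(p),\qquad c_{y,p}\in\mathbb C(z,\hbar)((q)),$$

*where all $p$ that occur have conjugate homomorphisms $\phi_p|_A$. Every $p$ occurs for some $y$.*

*In particular, suppose that these conjugacy classes separate the points of $X^A$. Then each $\xi_y$ is a multiple of a single stable envelope, and there is an injection $p\mapsto p^!$ with*

$$\xi_{p^!}=c_p\operatorname{Stab}(p),\qquad c_p\ne0 .$$

**Proof.** Proposition 7.1 and Lemma 6.1 give the expansion, over the points with $\gamma_p=\gamma_y$. These all have height $h(y)$. For $p$ of that height, triangularity shows that $c_{y,p}\neq0$ exactly when $\xi_y|_p\ne0$.

In that case $(p,y)$ lies in the support of some $\mathcal K^k$. By Proposition 5.3(2), $y$ determines the conjugacy class of $\lambda_p$. Since $\zeta$ is generic, it determines that of $\phi_p|_A$. Every $p$ occurs by Proposition 5.3(3). ∎

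The separation hypothesis holds whenever the Kirwan map is surjective. It therefore holds for hypertoric varieties and, by [MN], for Nakajima varieties.

**Corollary 7.3.** *Assume the separation hypothesis, and suppose that $X^!$ is smooth with as many fixed points as $X$. Then $p\mapsto p^!$ is a uniquely determined bijection. The Fourier–Mukai transform with kernel $\bigoplus_k\mathcal K^k$ sends the skyscraper sheaf at $p^!$ to a complex of class*

$$c'_p\,\prod_{j>0}{\textstyle\bigwedge^\bullet}(q^j\hbar\,\mathfrak g+q^j\hbar^{-1}\mathfrak g)\,\operatorname{Stab}(p),\qquad 0\neq c_p'\in\mathbb C(z,\hbar)((q)).$$

*This complex is supported on the attracting cells of height at most $h(p)$.*

**Proof.** Multiply $\xi_{p^!}$ by the Euler class of $T_{p^!}X^!$, and use Proposition 5.3(1). ∎

For example, take $G=GL_n$ and $N=\mathfrak{gl}_n\oplus\mathbb C^n$, with $A$ scaling $\mathfrak{gl}_n$. Both $X$ and $X^!$ are $\operatorname{Hilb}^n(\mathbb C^2)$ [BFN2], so the corollary applies.

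**Remark.** To compare with [MSY], take $G=\mathbb C^\times$ acting on $N=\mathbb C$ with weight $x$, so that $X^!=\mathbb C^2$. There is one cell in each degree $d$. In $q$-Pochhammer notation, the proof of Lemma 3.2 gives the class of $\mathcal M$ on $V$ as

$$\frac{(q\hbar)_\infty(qx/\hbar)_\infty}{(q)_\infty}\sum_{d\in\mathbb Z}z^d\,(q^{d+1}/x)_\infty\,(\hbar/x)_{d+1}=\frac{\theta(\hbar)}{x}\cdot\frac{\theta(x\hbar^{-1}z^{-1})}{(z)_\infty\,(\hbar^{-1}z^{-1})_\infty}.$$

The equality is Ramanujan's ${}_1\psi_1$ summation. The numerator $\theta(x\hbar^{-1}z^{-1})$ is the basic factor of the hypertoric interface of [MSY]. The reciprocal of the denominator is the character of functions on the arc space of $X^!$.
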